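\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[all,cmtip]{xy}
\usepackage{enumitem}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title[Commuting pairs and L\'evy-Khinchin decompositions]{Commuting pairs and the existence of L\'evy-Khinchin decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Franz, Gerhold and Thom that a generating functional may fail to have a L\'evy-Khinchin decomposition, and that the cohomological conditions which guarantee one are pairwise inequivalent. All our examples are group algebras, and all are decided by one formula for pairs of commuting group elements.
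\end{abstract}

\maketitle

\section{Introduction}

The formulas of L\'evy, Khinchin and Hunt separate the generator of a L\'evy process into a diffusion term and a jump term. For L\'evy processes on involutive bialgebras, the generator is a linear functional on a $*$-algebra $A$ with a character $\varepsilon$. Sch\"urmann \cite{schuermann90,schuermann93} attached a cocycle to such a functional and split it into a Gaussian and a purely non-Gaussian part. The functional splits accordingly if the two parts have generating functionals of their own. When this always happens, $(A,\varepsilon)$ is said to have property (LK). Commutative $*$-bialgebras have this property \cite{schuermann90}, and so do the quantum groups $SU_q(N)$ and $U_q(N)$ \cite{fkls}, whereas $U_d^+$ for $d\ge2$ and $O_d^+$ for $d\ge3$ do not \cite{dfks}.

The first counter-examples are due to Franz, Gerhold and Thom \cite{fgt}, who also compared (LK) with four sufficient conditions. These require a generating functional for all Gaussian cocycles (GC), for all purely non-Gaussian cocycles (NC), or for all cocycles (AC), or else the vanishing of the second cohomology (H$^2$Z). We prove their theorem in the following form.

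\begin{theorem}\label{main}
The implications
\begin{equation}\label{diagram}
\vcenter{\xymatrix@R=0.7pc{
&&{\rm (NC)} \ar@{=>}[dr]&&\\
{\rm (H^2Z)} \ar@{=>}[r]&{\rm (AC)} \ar@{=>}[dr] \ar@{=>}[ur]&& {\rm (GC)} \vee {\rm (NC)} \ar@{=>}[r]&{\rm (LK)}\\
&&{\rm (GC)} \ar@{=>}[ur]&&
}}
\end{equation}
hold for every pair $(A,\varepsilon)$. No arrow can be reversed, neither of {\rm (GC)} and {\rm (NC)} implies the other, and {\rm (LK)} can fail. Each of these negative statements is witnessed by the group algebra of a finitely presented group with its trivial character.
\end{theorem}

The last sentence goes beyond \cite{fgt}, where it was left open whether (AC) implies (H$^2$Z) for group algebras.

The proof in \cite{fgt} uses an exact sequence in Hochschild homology, the second homology of surface groups and free abelian groups with explicit cycles, Skeide's form of Hunt's formula \cite{skeide99}, and a representation on a space with an indefinite inner product. We need none of these. If two group elements $g,h$ commute, a generating functional must satisfy $\psi(gh)=\psi(hg)$. We show that, for a cocycle $\eta$, the obstruction to this equation is
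\[
-2i\operatorname{Im}\langle\tau(g),\tau(h)\rangle,\qquad\text{where}\quad \tau(g)=\lim_{n\to\infty}\frac{\eta(g^n)}{n}.
\]
Our groups are chosen so that there is no other obstruction, and each example then takes a few lines.

The examples $\ZZ^k$ and $p2$ are taken from \cite{fgt}. So is the idea of violating (LK) by letting a Gaussian obstruction cancel a non-Gaussian one, which is also used in \cite{dfks}. We replace the other three examples. In one case a replacement is necessary: the free product $\ZZ^k*p2$, used in \cite[Subsection 4.4]{fgt} to separate (LK) from (GC)$\vee$(NC), does not have (LK), see Remark \ref{rem-free}. The direct product does.

Our tools are classical. For the $2$-cocycle attached to a unitary $1$-cocycle see \cite{guichardet,ps}, and for central extensions see \cite[Chapter IV]{brown}. Averaging a cocycle along a cyclic or central subgroup is familiar from the study of affine isometric actions, cf.\ \cite[Section 2.1]{ctv} and \cite[Section 2]{ant}. The choice of our last example was suggested by Shalom's work on the reduced cohomology of polycyclic groups \cite{shalom}, although we use no result from it.

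Section \ref{sec-prelim} contains the definitions and the proof of the implications in \eqref{diagram}. Section \ref{sec-pairs} establishes the formula above. The examples in Section \ref{sec-examples} complete the proof of Theorem \ref{main}.

\section{Generating functionals, cocycles, and Gaussian parts}\label{sec-prelim}

Let $A$ be a complex unital $*$-algebra and $\varepsilon\colon A\to\CC$ a unital $*$-homomorphism. Inner products are linear in the second variable. A \emph{generating functional} is a hermitian linear functional $\psi$ on $A$ with $\psi(1)=0$ and $\psi(a^*a)\ge0$ for $a\in\ker\varepsilon$.

\begin{definition}
Let $\pi$ be a unital $*$-representation of $A$ on a pre-Hilbert space $D$. A \emph{cocycle} for $\pi$ is a linear map $\eta\colon A\to D$ with $\eta(ab)=\pi(a)\eta(b)+\eta(a)\varepsilon(b)$. Put $c_\eta(a,b)=\langle\eta(a^*),\eta(b)\rangle$. A hermitian linear functional $\psi$ \emph{completes} $\eta$, and $(\pi,\eta,\psi)$ is a \emph{Sch\"urmann triple}, if
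\begin{equation}\label{eq-complete}
\psi(ab)-\varepsilon(a)\psi(b)-\psi(a)\varepsilon(b)=c_\eta(a,b),\qquad a,b\in A.
\end{equation}
If such a $\psi$ exists, we call $\eta$ \emph{completable}.
\end{definition}

Equation \eqref{eq-complete} gives $\psi(1)=0$ and $\psi(a^*a)=\|\eta(a)\|^2$ for $a\in\ker\varepsilon$, so $\psi$ is a generating functional. If a linear functional $\psi$ solves \eqref{eq-complete}, then so does $a\mapsto\overline{\psi(a^*)}$, and the mean of the two is hermitian. Hence \emph{any} linear solution shows that $\eta$ is completable.

The following constructions are Sch\"urmann's, see \cite[Section 2.3 and Chapter 5]{schuermann93}. By a GNS construction, each generating functional completes a surjective cocycle, which is unique up to unitary equivalence. A cocycle is \emph{Gaussian} if it is a cocycle for $\varepsilon(\cdot)\id$. Given any cocycle $\eta$, replace $D$ by $\eta(A)$, and let $P_G$ be the orthogonal projection of the completion of $D$ onto $\bigl(\pi(\ker\varepsilon)D\bigr)^\perp$. Then $\eta_G=P_G\eta$ is a Gaussian cocycle, the \emph{Gaussian part} of $\eta$. If it vanishes, $\eta$ is \emph{purely non-Gaussian}. The remainder $\eta_R=\eta-\eta_G$ is a purely non-Gaussian cocycle.

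\begin{definition}
A \emph{L\'evy-Khinchin decomposition} of a generating functional $\psi$ with cocycle $\eta$ is a decomposition $\psi=\psi_G+\psi_R$ in which $\psi_G$ completes $\eta_G$ and $\psi_R$ completes $\eta_R$.
\end{definition}

\subsection{The five properties and the implications between them}

The pair $(A,\varepsilon)$ has property
\begin{description}
\item[(LK)] if every generating functional has a L\'evy-Khinchin decomposition;
\item[(GC)] if every Gaussian cocycle is completable;
\item[(NC)] if every purely non-Gaussian cocycle is completable;
\item[(AC)] if every cocycle is completable;
\item[(H$^2$Z)] if the Hochschild cohomology group $H^2(A,\CC)$ is zero.
\end{description}
Explicitly, (H$^2$Z) says that every bilinear form $c$ on $A$ satisfying the $2$-cocycle identity
\begin{equation}\label{eq-two}
c(ab,d)-\varepsilon(a)c(b,d)=c(a,bd)-c(a,b)\varepsilon(d)
\end{equation}
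is a \emph{coboundary}, that is, equals the left-hand side of \eqref{eq-complete} for some linear $\psi$.

\begin{proposition}\label{prop-impl}
Property {\rm (LK)} holds if and only if the Gaussian part of every completable cocycle is completable. Moreover, all implications in \eqref{diagram} hold.
\end{proposition}
\begin{proof}
By orthogonality, $c_\eta=c_{\eta_G}+c_{\eta_R}$. So if $\psi$ completes $\eta$ and $\psi'$ completes one of $\eta_G$, $\eta_R$, then $\psi-\psi'$ completes the other. This proves the first statement and shows that (GC) and (NC) each imply (LK). Both are special cases of (AC). Finally, for $c=c_\eta$ both sides of \eqref{eq-two} equal $\langle\eta(a^*),\pi(b)\eta(d)\rangle$, so (H$^2$Z) implies (AC).
\end{proof}

\section{Commuting pairs}\label{sec-pairs}

From now on $A=\CC\Gamma$ for a group $\Gamma$ with identity $e$, where $g^*=g^{-1}$ and $\varepsilon(g)=1$. We attribute the properties of $(\CC\Gamma,\varepsilon)$ to $\Gamma$. After completing $D$, we may take $\pi$ to be a unitary representation on a Hilbert space, and a cocycle is a map on $\Gamma$ with
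\[
\eta(gh)=\pi(g)\eta(h)+\eta(g).
\]
Equivalently, the affine maps $v\mapsto\pi(g)v+\eta(g)$ form an action of $\Gamma$. Gaussian cocycles are the additive homomorphisms, and $P_G$ is the projection onto the $\pi(\Gamma)$-fixed vectors. We need not restrict to the closed span of $\eta(\Gamma)$ to compute $\eta_G$, since this span and its orthogonal complement are both invariant.

By \eqref{eq-two} and $\eta(e)=0$, the product
\[
(s,g)(s',h)=\bigl(s+s'+c_\eta(g,h),\,gh\bigr)
\]
makes $E_\eta=\CC\times\Gamma$ a group in which $\CC\times\{e\}$ is central. The elements $(s,g)$ are the \emph{lifts} of $g$. A \emph{splitting} is a homomorphism $\Gamma\to E_\eta$ that sends each element to one of its lifts. Equation \eqref{eq-complete} says precisely that $g\mapsto(\psi(g),g)$ is a homomorphism. Thus \emph{$\eta$ is completable if and only if a splitting exists}.

For commuting $g,h\in\Gamma$ put
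\[
\omega_\eta(g,h)=c_\eta(g,h)-c_\eta(h,g).
\]
Then arbitrary lifts $\tilde g,\tilde h$ of $g,h$ satisfy
\begin{equation}\label{eq-comm}
\tilde g\tilde h=\bigl(\omega_\eta(g,h),e\bigr)\,\tilde h\tilde g .
\end{equation}

\begin{lemma}\label{lem-test}
If $\eta$ is completable, then $\omega_\eta$ vanishes on all commuting pairs. For $\Gamma=\ZZ^k$ the converse holds.
\end{lemma}
\begin{proof}
A splitting sends commuting elements to commuting lifts. Conversely, commuting lifts of a basis of $\ZZ^k$ define a splitting.
\end{proof}

\begin{lemma}\label{lem-tau}
For every cocycle $\eta$ and every $g\in\Gamma$, the limit $\tau(g)=\lim_{n\to\infty}\eta(g^n)/n$ exists in norm. It equals $\eta(g)$ if $\pi(g)=\id$. Furthermore:
\begin{enumerate}[label=\textnormal{(\alph*)},leftmargin=*]
\item $\tau(hgh^{-1})=\pi(h)\tau(g)$ for all $g,h\in\Gamma$.
\item If $g$ is central, then $\tau(g)=\eta_G(g)$.
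\item If $g$ and $h$ commute, then $\tau(gh)=\tau(g)+\tau(h)$ and
\begin{equation}\label{eq-key}
\omega_\eta(g,h)=-2i\operatorname{Im}\langle\tau(g),\tau(h)\rangle .
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
With $U=\pi(g)$ we have $\eta(g^n)/n=\frac1n\sum_{j=0}^{n-1}U^j\eta(g)$, which is $\eta(g)$ if $U=\id$. Convergence is von Neumann's mean ergodic theorem: the averages of the $U^j$ are contractions, they fix $\ker(U-\id)$ pointwise, and by telescoping they tend to zero on the range of $U-\id$, which is dense in $\ker(U-\id)^\perp$.

(a) Divide $\eta(hg^nh^{-1})=\eta(h)+\pi(h)\eta(g^n)+\pi(hg^n)\eta(h^{-1})$ by $n$. The first and last terms on the right tend to zero.

(b) By (a), $\tau(g)$ is fixed by $\pi(\Gamma)$. Hence $\tau(g)=P_G\tau(g)=\lim\eta_G(g^n)/n=\eta_G(g)$.

(c) By (a), the unitaries $\pi(g^n)$ fix $\tau(h)$. Dividing $\eta(g^nh^n)=\eta(g^n)+\pi(g^n)\eta(h^n)$ by $n$ therefore gives additivity. In particular $\tau(g^{-1})=-\tau(g)$. To move $\tilde g^n$ past $\tilde h^n$ we apply \eqref{eq-comm} $n^2$ times, so
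\[
n^2\omega_\eta(g,h)=\omega_\eta(g^n,h^n)=\langle\eta(g^{-n}),\eta(h^n)\rangle-\langle\eta(h^{-n}),\eta(g^n)\rangle .
\]
Dividing by $n^2$ and letting $n\to\infty$ gives $\omega_\eta(g,h)=-\langle\tau(g),\tau(h)\rangle+\langle\tau(h),\tau(g)\rangle$.
\end{proof}

\section{Examples}\label{sec-examples}

Let $k\ge2$. The five propositions below, combined with the implications in \eqref{diagram}, give the following table. It contains all the remaining assertions of Theorem \ref{main}.

\begin{center}
\begin{tabular}{l|ccccc|c}
Group & (H$^2$Z) & (AC) & (GC) & (NC) & (LK) & Subsection\\ \hline
$\ZZ^k$ & no & no & no & yes & yes & \ref{ex-abelian}\\
$p2$ & no & no & yes & no & yes & \ref{ex-p2}\\
$\ZZ^k\times p2$ & no & no & no & no & yes & \ref{ex-direct}\\
$\ZZ^k*(\ZZ/2\ZZ)$ & no & no & no & no & no & \ref{ex-free}\\
$\ZZ^2\rtimes_M\ZZ$ & no & yes & yes & yes & yes & \ref{ex-sol}
\end{tabular}
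\end{center}

\subsection{Free abelian groups}\label{ex-abelian}

Define a Gaussian cocycle $\chi\colon\ZZ^k\to\CC$ by $\chi(n_1,\dots,n_k)=n_1+in_2$.

\begin{proposition}\label{prop-abelian}
The group $\ZZ^k$ has {\rm (NC)}. The cocycle $\chi$ is not completable, so {\rm (GC)} fails.
\end{proposition}
\begin{proof}
If $\eta_G=0$, then $\tau=0$ by Lemma \ref{lem-tau}(b), and so $\omega_\eta=0$ by \eqref{eq-key}. On the first two basis vectors, $\omega_\chi$ takes the value $-2i\operatorname{Im}\langle1,i\rangle=-2i$. Both claims now follow from Lemma \ref{lem-test}.
\end{proof}

\subsection{The wallpaper group \texorpdfstring{$p2$}{p2}}\label{ex-p2}

We realize $p2$ as the group of maps $z\mapsto\pm z+w$ of $\CC$, with $w\in\ZZ+i\ZZ$. This affine action gives a cocycle $\beta(g)=g(0)$ for the representation on $\CC$ defined by the sign.

\begin{proposition}\label{prop-p2}
All Gaussian cocycles on $p2$ vanish, so $p2$ has {\rm (GC)}. The cocycle $\beta$ is purely non-Gaussian and not completable, so {\rm (NC)} fails.
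\end{proposition}
\begin{proof}
The involutions $z\mapsto w-z$ generate $p2$, and a homomorphism into a complex vector space vanishes on involutions. The sign representation has no non-zero fixed vector, so $\beta_G=0$. The translations by $1$ and $i$ commute, and $\omega_\beta$ takes the value $-2i$ on them by \eqref{eq-key}.
\end{proof}

\subsection{The direct product of \texorpdfstring{$\ZZ^k$ and $p2$}{Zk and p2}}\label{ex-direct}

\begin{proposition}
The group $\ZZ^k\times p2$ has {\rm (LK)}, but neither {\rm (GC)} nor {\rm (NC)}.
\end{proposition}
\begin{proof}
Composing $\chi$ and $\beta$ with the two projections gives a Gaussian and a purely non-Gaussian cocycle. They are not completable, because their restrictions $\chi$ and $\beta$ to the factors are not.

Now let $\eta$ be completable. Elements $g,h\in\ZZ^k$ are central in the product, so Lemmas \ref{lem-tau} and \ref{lem-test} give
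\[
\omega_{\eta_G}(g,h)=-2i\operatorname{Im}\langle\eta_G(g),\eta_G(h)\rangle=\omega_\eta(g,h)=0 .
\]
By Lemma \ref{lem-test}, some $\psi$ completes the restriction of $\eta_G$ to $\ZZ^k$. Since $\eta_G$ vanishes on $p2$, it factors through the projection onto $\ZZ^k$. The composition of $\psi$ with this projection therefore completes $\eta_G$, and (LK) follows from Proposition \ref{prop-impl}.
\end{proof}

\subsection{Free products with \texorpdfstring{$\ZZ^k$}{Zk}}\label{ex-free}

\begin{proposition}\label{prop-free}
For every non-trivial group $Q$, the group $\ZZ^k*Q$ fails to have {\rm (LK)}.
\end{proposition}
\begin{proof}
Let $\rho$ be a unitary representation of $Q$ on a Hilbert space $K\ne\{0\}$ without non-zero fixed vectors, and let $v\in K$ be a unit vector. For $Q=\ZZ/2\ZZ$ one can take the sign representation on $\CC$, and in general the orthogonal complement of the fixed vectors in $\ell^2(Q)$. Affine actions of the two factors combine to an action of the free product. So there are a representation $\pi$ on $\CC\oplus K$ and a cocycle $\eta$ with
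\begin{align*}
\pi(g)&=\id, & \eta(g)&=\bigl(\chi(g),\overline{\chi(g)}\,v\bigr) &&\text{for } g\in\ZZ^k,\\
\pi(q)&=1\oplus\rho(q), & \eta(q)&=0 &&\text{for } q\in Q.
\end{align*}
For $g,h\in\ZZ^k$ the number $\langle\eta(g),\eta(h)\rangle=2\operatorname{Re}\bigl(\overline{\chi(g)}\chi(h)\bigr)$ is real. By \eqref{eq-key} and Lemma \ref{lem-test}, there is a splitting over $\ZZ^k$. Over $Q$ we have the splitting $q\mapsto(0,q)$. Together they define a splitting over $\ZZ^k*Q$, so $\eta$ is completable.

The space of fixed vectors of $\pi$ is $\CC\oplus\{0\}$. Hence $\eta_G$ restricts to $\chi$ on $\ZZ^k$, and it is not completable by Proposition \ref{prop-abelian}.
\end{proof}

\begin{remark}\label{rem-free}
The case $Q=p2$ contradicts the assertion in \cite[Subsection 4.4]{fgt} that $\ZZ^k*p2$ has (LK). A Sch\"urmann triple on a free product is determined by its restrictions to the factors, as observed there. However, taking the Gaussian part does not commute with restriction. In our example $\eta|_{\ZZ^k}$ is itself Gaussian, while $\eta_G|_{\ZZ^k}$ is only its first coordinate.
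\end{remark}

\begin{remark}
The failure of (LK) for the surface groups
\[
\Gamma_k=\langle a_1,b_1,\dots,a_k,b_k\mid[a_1,b_1]\cdots[a_k,b_k]\rangle,\qquad [a,b]=aba^{-1}b^{-1},
\]
which is \cite[Proposition 4.3]{fgt}, also follows. Map $\Gamma_k$ onto $\ZZ^2*(\ZZ/2\ZZ)$ by sending $a_1,b_1$ to the standard basis, $a_2$ to the generator of $\ZZ/2\ZZ$, and the other generators to $e$. The pull-back of $\eta$ is completable. Its Gaussian part $\gamma$ sends $a_1,b_1$ to $1,i$ and the other generators to $0$. A completion of $\gamma$ would satisfy $\psi(gh)=\psi(g)+\psi(h)-\overline{\gamma(g)}\gamma(h)$. It would be additive on $\ker\gamma$, and so vanish on $w=[a_2,b_2]\cdots[a_k,b_k]$. Then $wa_1b_1=b_1a_1$ would give $\psi(a_1b_1)=\psi(b_1a_1)$, that is, $-i=i$.
\end{remark}

\subsection{A group with (AC) but without \texorpdfstring{(H$^2$Z)}{(H2Z)}}\label{ex-sol}

Let $M=\left(\begin{smallmatrix}0&-1\\1&3\end{smallmatrix}\right)\in SL_2(\ZZ)$ and
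\[
\Gamma=\ZZ^2\rtimes_M\ZZ=\langle a,b,t\mid ab=ba,\ tat^{-1}=b,\ tbt^{-1}=a^{-1}b^3\rangle ,
\]
where $a,b$ is the standard basis of $\ZZ^2$. Thus $(xt^m)(yt^n)=(x+M^my)t^{m+n}$ for $x,y\in\ZZ^2$.

\begin{proposition}
The group $\ZZ^2\rtimes_M\ZZ$ has {\rm (AC)}, but not {\rm (H$^2$Z)}.
\end{proposition}
\begin{proof}
Let $\eta$ be any cocycle. We have $b^3=(t^{-1}bt)(tbt^{-1})$, and the two factors commute. By Lemma \ref{lem-tau},
\[
3\|\tau(b)\|=\|\pi(t^{-1})\tau(b)+\pi(t)\tau(b)\|\le2\|\tau(b)\| .
\]
So $\tau(b)=0$, and by \eqref{eq-key} and \eqref{eq-comm} every lift of $a$ commutes with every lift of $b$. Choose lifts $\tilde a,\tilde t$ and put $\tilde b=\tilde t\tilde a\tilde t^{-1}$. Then $\tilde t\tilde b\tilde t^{-1}=\zeta\tilde a^{-1}\tilde b^3$ for some $\zeta\in\CC\times\{e\}$. The lifts $\zeta\tilde a$, $\zeta\tilde b$, $\tilde t$ satisfy the first two defining relations, and also the third:
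\[
\tilde t(\zeta\tilde b)\tilde t^{-1}=\zeta^2\tilde a^{-1}\tilde b^3=(\zeta\tilde a)^{-1}(\zeta\tilde b)^3 .
\]
They therefore define a splitting, which proves (AC).

Next put $c(xt^m,yt^n)=\det(x,M^my)$ and extend bilinearly. For $g_1=xt^m$, $g_2=yt^n$ and $g_3=zt^l$, the fact that $\det M=1$ gives
\[
c(g_1g_2,g_3)-c(g_2,g_3)=\det(x,M^{m+n}z)=c(g_1,g_2g_3)-c(g_1,g_2),
\]
so $c$ satisfies \eqref{eq-two}. A coboundary is symmetric on commuting pairs, whereas $c(a,b)=1$ and $c(b,a)=-1$. Hence (H$^2$Z) fails.
\end{proof}

\end{document}
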